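\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{Aut}^{(\infty)}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eig}{\operatorname{Eig}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The isomorphism problem for stabilized automorphism groups of minimal systems}}
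\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete invariant for the stabilized automorphism group of a minimal system with a nontrivial rational eigenvalue. For a Toeplitz subshift, it consists of the underlying odometer and the automorphisms that lie near zero in it, up to multiplication by a unit. We then prove the conjecture of Espinoza and Jones-Baro that the hypothesis on eigenvalues is necessary, and show that it is necessary even for subshifts. We also determine which countable groups are stabilized automorphism groups of minimal systems: each of them comes from a weakly mixing Cantor system. In contrast, an odometer is determined by its stabilized automorphism group among all minimal systems.
\end{abstract}

\section{Introduction}

By a dynamical system $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $X$. Its automorphism group $\Aut(X,T)$ is the centralizer of $T$ in $\Homeo(X)$. The study of these groups goes back to Hedlund \cite{Hedlund}; see \cite{CK,DDMP16} for subshifts of low complexity and \cite{DDMP17,GP} for Toeplitz subshifts. Hartman, Kra and Schmieding \cite{HKS} enlarged $\Aut(X,T)$ to the \emph{stabilized automorphism group}
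\[
\SAut(X,T)=\bigcup_{n\geq 1}\Aut(X,T^n),
\]
and Schmieding \cite{Sch} classified these groups for full shifts.

For minimal systems, which we always take to be infinite, the known results concern rational eigenvalues. Let $\Eig(T)$ be the set of $d\geq1$ such that $e^{2\pi i/d}$ is a continuous eigenvalue of $T$. Jones-Baro \cite{JB} proved that the stabilized automorphism group of an odometer or a Toeplitz subshift determines the primes that have infinite multiplicity in its scale. Espinoza and Jones-Baro \cite{EJ} strengthened this: two minimal systems with isomorphic stabilized automorphism groups have the same rational eigenvalues, provided that each has one other than $1$. They conjectured that this proviso is necessary. Cortez and Urria \cite{CU} classified the stabilized automorphism groups of free exact odometers of finitely generated groups, by identifying them with topological full groups. Beyond odometers, the results of \cite{JB,EJ} give only a necessary condition for isomorphism. Here we find a necessary and sufficient condition, and we prove the conjecture.

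Definitions are collected in Section~\ref{sec:prelim}. The rational eigenvalues of a minimal system define a factor $Z$, which is a finite cycle or an odometer. The germs of stabilized automorphisms along the fibers over $Z$ form a topological groupoid $\cG(X,T)$. In Section~\ref{sec:class} we prove that this is exactly what the group remembers.

\begin{theorem}\label{thm:class}
Let $(X,T)$ and $(Y,S)$ be minimal systems, each with a rational eigenvalue other than $1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\SAut(X,T)$ and $\SAut(Y,S)$ are isomorphic groups;
\item $\cG(X,T)$ and $\cG(Y,S)$ are isomorphic topological groupoids.
\end{enumerate}
They imply $\Eig(T)=\Eig(S)$. If $\Eig(T)$ is finite with largest element $m$, they hold if and only if $\Eig(S)=\Eig(T)$ and $\SAut(X_m,T^m)\cong\SAut(Y_m,S^m)$, where $X_m$ and $Y_m$ are minimal components of $T^m$ and $S^m$.
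\end{theorem}

The proof does not rely on the theorem of \cite{EJ}. When $\Eig(T)$ is finite, the statement is about wreath products and is close to the algebraic results of \cite{EJ,Neumann}. When $\Eig(T)$ is infinite, it resembles the reconstruction theorems for topological full groups \cite{GPS,Matui,Rubin}. Those require a faithful action on the unit space, and the main point here is to recover the part of the group that acts trivially on $Z$.

In Section~\ref{sec:toep} we make the invariant explicit for Toeplitz subshifts. If $(X,T)$ is an almost one-to-one extension of an odometer, then $\Aut(X,T)$ is naturally a subgroup $\Gamma_X$ of that odometer.

\begin{theorem}\label{thm:toep}
Let $(X,T)$ and $(Y,S)$ be almost one-to-one extensions of odometers with scales $(p_n)$ and $(q_n)$, for instance Toeplitz subshifts. Then $\SAut(X,T)\cong\SAut(Y,S)$ if and only if the scales are equivalent and, identifying both odometers with the ring $Z=\Z_{(p_n)}$, there are $k\geq1$ and a unit $u\in Z$ such that
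\[
u\,(\Gamma_X\cap p_kZ)=\Gamma_Y\cap p_kZ .
\]
\end{theorem}

In particular, the scale is not a complete invariant, and the two subshifts that could not be told apart in \cite[Section 5.2]{JB} have isomorphic groups. For odometers themselves, no assumption on the second system is needed.

\begin{theorem}\label{thm:odom}
A minimal system whose stabilized automorphism group is isomorphic to that of an odometer is conjugate to that odometer.
\end{theorem}

Section~\ref{sec:total} deals with systems that have no nontrivial rational eigenvalue. Its first result identifies all the countable groups that occur.

\begin{theorem}\label{thm:real}
For a countable group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is isomorphic to the stabilized automorphism group of a minimal system;
\item there is $t\in G$ of infinite order such that each element of $G$ commutes with some positive power of $t$;
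\item $G$ is isomorphic to the stabilized automorphism group of a weakly mixing minimal Cantor system $(X,T)$.
\end{enumerate}
For any $t$ as in (ii), the isomorphism in (iii) can be chosen to send $t$ to $T$.
\end{theorem}

Stabilized automorphism groups of subshifts are countable, and weakly mixing systems have no eigenvalue other than $1$. Hence the first part of the next corollary proves the conjecture of \cite{EJ}.

\begin{corollary}\label{cor:real}
Every minimal subshift has the same stabilized automorphism group, up to isomorphism, as some weakly mixing minimal Cantor system. Moreover, a countable group is the automorphism group of a minimal system if and only if it has a central element of infinite order.
\end{corollary}

The second part should be compared with \cite{CP,Zucker}, where a given group is embedded in the automorphism group of a minimal Cantor system. The systems we build for Theorem~\ref{thm:real} need not be subshifts. A separate construction proves the conjecture within that class.

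\begin{theorem}\label{thm:subshift}
There are a totally minimal subshift and a minimal subshift with eigenvalue $-1$ whose stabilized automorphism groups are both isomorphic to $\Z\wr\Sym(2)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

A system $(X,T)$ is \emph{totally minimal} if $T^n$ is minimal for all $n\geq1$, and \emph{weakly mixing} if $T\times T$ is transitive. A factor map between minimal systems is \emph{almost one-to-one} if some fiber is a single point. The union of the one-point fibers is then dense.

Two points $x,y$ are \emph{forward} (respectively \emph{backward}) \emph{asymptotic} if the distance between $T^kx$ and $T^ky$ tends to $0$ as $k\to+\infty$ (respectively $k\to-\infty$). They are \emph{homoclinic} if both hold. This equivalence relation is the same for $T$ and $T^n$, so it is preserved by $\SAut(X,T)$.

We write $A\wr\Sym(d)=A^d\rtimes\Sym(d)$ and $[a,b]=aba^{-1}b^{-1}$.

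\subsection{Odometers and Toeplitz subshifts}

We refer to \cite{Down} for the facts in this paragraph. A \emph{scale} is an unbounded sequence $(p_n)$ of positive integers with $p_n\mid p_{n+1}$. The associated \emph{odometer} is the compact ring $\Z_{(p_n)}=\varprojlim\Z/p_n\Z$ with the map $+1$. Two scales are \emph{equivalent} if each term of either one divides a term of the other. This happens exactly when the odometers are conjugate, and the two rings are then canonically isomorphic. Every minimal equicontinuous system on a totally disconnected space is conjugate to an odometer. The nonperiodic \emph{Toeplitz subshifts} are the minimal subshifts that are almost one-to-one extensions of odometers. An odometer is the maximal equicontinuous factor of each of its almost one-to-one extensions.

Let $(X,T)$ be minimal. Then $d\in\Eig(T)$ if and only if $(\Z/d\Z,+1)$ is a factor of $(X,T)$, and $\Eig(T)$ is closed under divisors and least common multiples. We obtain a factor map
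\[
\pi\colon X\to Z=\varprojlim_{d\in\Eig(T)}\Z/d\Z .
\]
The open subgroups of $Z$ are the groups $dZ$ with $d\in\Eig(T)$, and $dZ$ has index $d$. Put $X_d=\pi^{-1}(dZ)$. For $n\geq1$, let $d(n)$ be the largest divisor of $n$ in $\Eig(T)$. The minimal sets of $T^n$, also called its minimal components, form a cyclic partition of $X$ whose size divides $n$. They are therefore the sets $T^iX_{d(n)}$ with $0\leq i<d(n)$.

\subsection{Automorphism group and stabilized automorphism group}

For a minimal system $(X,T)$, write $G=\SAut(X,T)$ and $W_n=\Aut(X,T^n)$. The first part of the next lemma is from \cite{JB,EJ}.

\begin{lemma}\label{lem:wreath}
Let $d=d(n)$. Then $W_n\cong\Aut(X_d,T^n)\wr\Sym(d)$, where $\Sym(d)$ permutes the minimal components of $T^n$. For each $g\in W_n$ there is a homeomorphism $\rho(g)$ of $Z$ with $\pi g=\rho(g)\pi$, and $\rho(g)$ is a translation on each coset of $dZ$.
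\end{lemma}

\begin{proof}
Elements of $W_n$ permute the minimal components. Identifying $T^iX_d$ with $X_d$ by means of $T^i$ gives the wreath product. The function $x\mapsto\pi(gx)-\pi(x)$ is continuous and $T^n$-invariant, so it is constant on each component. This defines $\rho(g)$, whose inverse is $\rho(g^{-1})$.
\end{proof}

Thus we have a homomorphism $\rho\colon G\to\Homeo(Z)$, and we let $N$ be its kernel. If $Z$ has finite order $m$, then
\begin{equation}\label{eq:finite}
G\cong H\wr\Sym(m),\qquad N\cong H^m,\qquad\text{where } H=\SAut(X_m,T^m).
\end{equation}

For a clopen set $U\subseteq Z$, let $G_U$ consist of the elements of $G$ that are the identity outside $\pi^{-1}(U)$. The set $\pi^{-1}(U)$ is invariant under a power of $T$. This gives the \emph{gluing property}: a homeomorphism of $X$ belongs to $G$ if it agrees with an element of $G$ over each piece of a finite clopen partition of $Z$. In particular, if $\rho(g)U=U$, there is an element $g_U\in G_U$ that agrees with $g$ over $U$.

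Asymptotic pairs are a standard tool for bounding automorphism groups \cite{DDMP16}. We use them as follows.

\begin{lemma}\label{lem:criterion}
Let $(X,T)$ be totally minimal and let $G_0\leq\SAut(X,T)$. Suppose that, for some $k$, there are homoclinic classes of cardinality $k$ and $G_0$ permutes them transitively. Then $G_0=\SAut(X,T)$.
\end{lemma}

\begin{proof}
Let $g\in\SAut(X,T)$. After composing $g$ with an element of $G_0$, we may assume that $gx$ is homoclinic to $x$ for some $x$. If $g$ commutes with $T^n$, then it fixes every limit point of $(T^{nj}x)_{j\geq1}$. Since $T^n$ is minimal, $g$ is the identity.
\end{proof}

\subsection{The groupoid of germs}

For $g\in G$ and $z\in Z$, let $[g,z]$ be the \emph{germ} of $g$ at $z$. That is, $[g,z]=[g',z]$ when $g$ and $g'$ agree on $\pi^{-1}(U)$ for some neighborhood $U$ of $z$. We regard $[g,z]$ as an arrow from $z$ to $\rho(g)z$, and compose by $[g',\rho(g)z][g,z]=[g'g,z]$. The sets $\{[g,z]:z\in U\}$, with $U$ clopen, are a basis for a topology. The resulting topological groupoid, with unit space $Z$, is $\cG(X,T)$.

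By the gluing property, $G$ is the \emph{topological full group} of $\cG(X,T)$. This is the group of continuous sections of the source map whose composition with the range map is a homeomorphism of $Z$. In the situation of \eqref{eq:finite}, the groupoid is discrete and transitive, with $m$ units and isotropy group $H$. Its isomorphism class then amounts to $m$ and the isomorphism class of $H$.

We need one reconstruction theorem. A group of homeomorphisms is \emph{locally dense} if, for every open set $U$ and every $z\in U$, the orbit of $z$ under the elements supported in $U$ is somewhere dense.

\begin{theorem}[Rubin {\cite[Corollary 3.5]{Rubin}}; see also \cite{BEM}]\label{thm:rubin}
Every isomorphism between locally dense groups of homeomorphisms of compact Hausdorff spaces without isolated points is conjugation by a homeomorphism of the spaces.
\end{theorem}

If $Z$ is infinite, then $\rho(G)$ is locally dense, because for each coset $U$ of $dZ$ the element $(T^d)_U$ acts minimally on $U$.

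\section{The stabilized automorphism group of a minimal system}\label{sec:class}

In this section we prove Theorem~\ref{thm:class}. Objects attached to $(Y,S)$ carry a prime. We assume $|Z|,|Z'|\geq2$ and fix an isomorphism $\Phi\colon G\to G'$.

\subsection{Finitely many rational eigenvalues}

\begin{lemma}\label{lem:finitekernel}
If $Z'$ is finite, then $\Phi^{-1}(N')\subseteq N$.
\end{lemma}

\begin{proof}
The group $N'$ is the direct product of the factors $G'_{\{z\}}$, $z\in Z'$, and conjugation by $G'$ permutes these factors transitively. If the lemma fails, there are $z_0\in Z'$ and $a\in G\setminus N$ with $\Phi(a)\in G'_{\{z_0\}}$. Pick $g\in G$ such that $\Phi(g)$ moves $z_0$. Choose $n$ so that $a,g\in W_n$ and $a$ moves some minimal component of $T^n$.

Let $k=|Z'|!$, and let $t_i$ act as $T^{nk}$ on the $i$th component of $T^n$ and as the identity elsewhere. Then $\Phi(t_i)\in N'$, and conjugation by $W_n$ permutes the $t_i$ as it permutes the components. For $i\neq j$, put $v_{ij}=\Phi(t_it_j^{-1})\in N'\setminus\{1\}$.

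If $a$ sends the $j$th component to the $i$th, with $i\neq j$, then $v_{ij}=[\Phi(a),\Phi(t_j)]$ lies in $G'_{\{z_0\}}$. All the $v_{ij}$ are conjugate in $G'$, so each lies in a single factor of $N'$. The relations $v_{ji}=v_{ij}^{-1}$ and $v_{ij}v_{jl}=v_{il}$ force this factor to be the same for all pairs, and hence to be $G'_{\{z_0\}}$. But conjugation by $\Phi(g)$ permutes the $v_{ij}$ and moves this factor, a contradiction.
\end{proof}

\begin{proposition}\label{prop:finite}
If one of $Z$, $Z'$ is finite, then both are finite of the same order, and the groups $H$ and $H'$ of \eqref{eq:finite} are isomorphic.
\end{proposition}

\begin{proof}
Say $Z'$ is finite. By Lemma~\ref{lem:finitekernel}, $\rho(G)$ is finite. It contains the minimal map $+1$, so $Z$ is finite. Applying the lemma to $\Phi^{-1}$ gives $\Phi(N)=N'$. Hence $\Phi$ induces an isomorphism $\bar\Phi\colon\Sym(Z)\to\Sym(Z')$, and $|Z|=|Z'|=m$.

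We claim that $\bar\Phi$ preserves cycle types. Otherwise $m=6$, and $\bar\Phi$ sends transpositions to involutions without fixed points. Take $\tau=(1\,2)$ and $\tau'=(3\,4)$ in the subgroup $\Sym(m)$ of $H\wr\Sym(m)$. The element $\tau'$ commutes with $[b,\tau]$ for all $b\in N$, so $\Phi(\tau')$ commutes with $[b',\Phi(\tau)]$ for all $b'\in N'$. If $b'$ is nontrivial only in the coordinate $z$, then $[b',\Phi(\tau)]$ is nontrivial exactly in the coordinates $z$ and $\bar\Phi(\tau)z$. So $\bar\Phi(\tau')$ preserves each of the three orbits of $\bar\Phi(\tau)$. Having no fixed point, it equals $\bar\Phi(\tau)$, which is absurd.

Let $c\in G$ have order $m$ and permute the coordinates cyclically. The centralizer of $c$ in $N$ consists of the products $\prod_{i=0}^{m-1}c^ibc^{-i}$ with $b\in G_{\{0\}}$, so it is isomorphic to $H$. By the claim, $\Phi(c)$ is an element of the same kind in $G'$, and its centralizer in $N'$ is isomorphic to $H'$. Thus $H\cong H'$.
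\end{proof}

\subsection{Infinitely many rational eigenvalues}

Assume now that $Z$ and $Z'$ are infinite.

\begin{lemma}\label{lem:spatial}
We have $\Phi(N)=N'$, and there is a homeomorphism $h\colon Z\to Z'$ such that $\rho'(\Phi(g))=h\rho(g)h^{-1}$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $M$ be a normal subgroup of $G$ not contained in $N$. For all sufficiently divisible $n$, we have $W_n\cong A\wr\Sym(d)$ with $d\geq5$, and $M\cap W_n$ has nontrivial image in $\Sym(d)$. This image contains the alternating group. So the $d$ coordinate subgroups of $A^d$ all have the same image in $G/M$, and this image is abelian because they commute with each other. Modulo $M$, the group $W_n$ is thus generated by the third coordinate subgroup and the transposition $(1\,2)$, which commute. It follows that $G/M$ is abelian.

Since $G/N$ is not abelian, $N$ is the largest normal subgroup of $G$ with nonabelian quotient. The same holds for $N'$ in $G'$, so $\Phi(N)=N'$. Now apply Theorem~\ref{thm:rubin} to the induced isomorphism $\rho(G)\to\rho'(G')$.
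\end{proof}

The next lemma controls supports in $X$, and not only in $Z$.

\begin{lemma}\label{lem:support}
For every clopen set $U\subseteq Z$, we have $\Phi([G_U,G_U])\subseteq G'_{hU}$.
\end{lemma}

\begin{proof}
Let $V=Z\setminus U$. For $a\in G_U$, the map $\rho'(\Phi(a))$ is the identity on $hV$. So $\chi(a)=\Phi(a)_{hV}$ defines a homomorphism $\chi\colon G_U\to N'\cap G'_{hV}$. It suffices to show that its image is central in $N'\cap G'_{hV}$.

Choose $d\in\Eig(T)$ such that $V$ is a union of cosets of $dZ$, and a proper multiple $d'\in\Eig(T)$ of $d$. Let $b=(T^d)_V$, and let $B\subseteq V$ be a coset of $d'Z$. Then $\rho(b)B\cap B=\emptyset$. For $u\in N'\cap G'_{hB}$ and $a\in G_U$, put
\[
w=[u,\Phi(a)]=[u,\chi(a)]\in G'_{hB}.
\]
Since $\Phi^{-1}(u)\in N$ and $N$ normalizes $G_U$, we have $\Phi^{-1}(w)\in G_U$. Hence $w$ commutes with $\Phi(b)$. Therefore $w$ lies in both $G'_{hB}$ and $G'_{h\rho(b)B}$, so $w=1$. As $B$ varies, the elements $u$ generate $N'\cap G'_{hV}$, and the lemma follows.
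\end{proof}

\begin{lemma}\label{lem:commutator}
Let $z\in Z$. Every germ at $z$ is the germ of an element of $[G,G]$. If $g\in[G,G]$ has trivial germ at $z$, then $g\in[G_U,G_U]$ for some clopen set $U$ not containing $z$.
\end{lemma}

\begin{proof}
Write $W_n\cong A\wr\Sym(d)$ with $d\geq3$, and let $U=Z\setminus(z+dZ)$. Then $W_n\cap G_U\cong A\wr\Sym(d-1)$. Both groups have abelianization $A/[A,A]\times\{\pm1\}$, given by the product of the coordinates and the sign. So the inclusion $W_n\cap G_U\to W_n$ induces an isomorphism of abelianizations.

By surjectivity, for $g\in W_n$ there is $w\in W_n\cap G_U$ with $gw\in[W_n,W_n]$, and $[gw,z]=[g,z]$. For the second statement, take $n$ so divisible that $g\in[W_n,W_n]\cap G_U$, and use injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Since $G$ is the topological full group of $\cG(X,T)$, (ii) implies (i). If $Z$ or $Z'$ is finite, all remaining assertions follow from Proposition~\ref{prop:finite} and \eqref{eq:finite}.

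Suppose that both are infinite and that (i) holds. Define
\[
\Psi([g,z])=[\Phi(g),h(z)]\qquad\text{for } g\in[G,G],\ z\in Z .
\]
By Lemma~\ref{lem:commutator}, every element of $\cG(X,T)$ has this form. If $g_1,g_2\in[G,G]$ have the same germ at $z$, then $g_1^{-1}g_2\in[G_U,G_U]$ for some $U$ not containing $z$. By Lemma~\ref{lem:support}, $\Phi(g_1)$ and $\Phi(g_2)$ then have the same germ at $h(z)$. So $\Psi$ is well defined, and it is multiplicative by Lemma~\ref{lem:spatial}. The same construction for $\Phi^{-1}$ gives its inverse. The sets $\{[g,z]:z\in U\}$ with $g\in[G,G]$ form a basis, and $\Psi$ maps it onto the corresponding basis of $\cG(Y,S)$. This proves (ii).

Finally, Haar measure is the unique $\rho(G)$-invariant probability measure on $Z$, and likewise on $Z'$. So $h$ preserves Haar measure. Since $d\in\Eig(T)$ if and only if $Z$ has a clopen subset of measure $1/d$, we get $\Eig(T)=\Eig(S)$.
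\end{proof}

\section{The stabilized automorphism group of a Toeplitz subshift and of an odometer}\label{sec:toep}

Let $\pi\colon X\to Z$ be an almost one-to-one extension of an odometer. Let $\Gamma_X$ be the group of $\gamma\in Z$ such that translation by $\gamma$ lifts to an automorphism of $(X,T)$. For a subgroup $\Gamma\leq Z$, let $[[\Gamma]]$ be the group of homeomorphisms of $Z$ that are locally translations by elements of $\Gamma$. For $X=Z$, the next proposition is a case of \cite[Theorem 1.2]{CU}.

\begin{proposition}\label{prop:full}
The map $\rho$ is an isomorphism from $\SAut(X,T)$ onto $[[\Gamma_X]]$, and it maps $\Aut(X,T)$ onto $\Gamma_X$.
\end{proposition}

\begin{proof}
An element of $N$ fixes the dense union of the one-point fibers, so $\rho$ is injective. An element of $\Aut(X,T)$ induces a translation by Lemma~\ref{lem:wreath}. The gluing property gives $[[\Gamma_X]]\subseteq\rho(G)$.

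Conversely, suppose that $\rho(g)$ is translation by $\gamma$ on a coset $C$ of $dZ$. Let $\tilde g$ equal $T^igT^{-i}$ over $C+i$, for $0\leq i<d$. Then $\tilde g\in G$, and $\rho(\tilde g)$ is translation by $\gamma$ on all of $Z$. By injectivity of $\rho$, the map $\tilde g$ commutes with $T$. So $\gamma\in\Gamma_X$, and $\rho(G)\subseteq[[\Gamma_X]]$.
\end{proof}

The following argument is in the spirit of the rigidity theorem of Cortez and Medynets \cite{CM}, but $\Gamma_X$ need not be finitely generated.

\begin{proof}[Proof of Theorem~\ref{thm:toep}]
Suppose that the groups are isomorphic. By Theorem~\ref{thm:class} the scales are equivalent, so we may assume $Z'=Z$. By Proposition~\ref{prop:full} and Theorem~\ref{thm:rubin}, there is $h\in\Homeo(Z)$ with $h[[\Gamma_X]]h^{-1}=[[\Gamma_Y]]$.

Let $s=h\circ(+1)\circ h^{-1}\in[[\Gamma_Y]]$. For some $d=p_k$, the map $s$ is a translation on each coset of $dZ$. Being minimal, it permutes these cosets cyclically. Hence $s^d$ is translation on all of $Z$ by a single element $c$, the sum of the $d$ translation amounts. In other words,
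\[
h(z+d)=h(z)+c\qquad\text{for all } z\in Z .
\]
The clopen set $h^{-1}(dZ)$ is invariant under $+d$, and its translates by $0,\dots,d-1$ are disjoint. So it is the coset $z_0+dZ$, where $z_0=h^{-1}(0)$. Thus $L(w)=h(z_0+w)$ is a homeomorphism of $dZ$ with $L(jd)=jc$ for all $j\in\Z$. By density, $L$ is a group automorphism. Considering one prime at a time, we see that $L$ is multiplication by a unit $u$ of $Z$. Finally, $h$ maps the $[[\Gamma_X]]$-orbit $z_0+\Gamma_X$ onto the $[[\Gamma_Y]]$-orbit $\Gamma_Y$. Hence $u(\Gamma_X\cap dZ)=\Gamma_Y\cap dZ$.

Conversely, given $u$ and $d=p_k$, define $h(i+w)=i+uw$ for $0\leq i<d$ and $w\in dZ$. Let $\gamma\in\Gamma_X$, and write $i+\gamma=i'+\gamma_0$ with $0\leq i'<d$ and $\gamma_0\in\Gamma_X\cap dZ$. For $z\in i+dZ$ we have
\[
h(z+\gamma)-h(z)=i'-i+u\gamma_0\in\Gamma_Y .
\]
So $h[[\Gamma_X]]h^{-1}\subseteq[[\Gamma_Y]]$, and equality follows by symmetry.
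\end{proof}

\begin{example}
The two Toeplitz sequences in \cite[Section 5.2]{JB} have scale $(2^n)$. At stage $j$ of either construction, the unfilled positions form one residue class modulo $2^j$. So each sequence is the restriction to $\Z$ of a function on $\Z_{(2^n)}$ that is locally constant away from one point $c$. The points with more than one preimage under $\pi$ therefore form a nonempty subset of $c+\Z$. This subset is $\Gamma_X$-invariant, so $\Gamma_X=\Z$ in both cases. By Theorem~\ref{thm:toep}, the two stabilized automorphism groups are isomorphic.
\end{example}

\begin{example}
Since $\Gamma_X\cap p_kZ$ has finite index in $\Gamma_X$, the stabilized automorphism group determines the torsion-free rank of $\Aut(X,T)$. A product of Toeplitz subshifts with odometers $\Z_{(2^n)}$ and $\Z_{(3^n)}$ is a Toeplitz subshift with odometer $\Z_{(6^n)}$, and its automorphism group contains $\Z^2$. There is also a Toeplitz subshift with that odometer and automorphism group $\Z$ \cite{DDMP17}. These two subshifts have the same eigenvalues but nonisomorphic stabilized automorphism groups.
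\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:odom}]
Let $Z$ be an odometer, let $(Y,S)$ be minimal, and let $\Phi\colon\SAut(Z,+1)\to\SAut(Y,S)$ be an isomorphism. Identify $Z$ with its group of translations, which is the centralizer of $+1$. Put $r=\Phi(+1)$ and $P=\Phi(Z)$, so that $P$ is the centralizer of $r$ in $\SAut(Y,S)$.

Choose $k\geq1$ such that $r$ commutes with $S^k$. Then $S^k\in P$. Since $P$ is abelian, it is exactly the set of homeomorphisms of $Y$ that commute with both $r$ and $S^k$. So $P$ is a closed subgroup of the Polish group $\Homeo(Y)$.

For each $d$, the subgroup $\Phi(dZ)=\{f^d:f\in P\}$ is analytic and has finite index in $P$. It is therefore nonmeager with the Baire property, and hence open by Pettis's theorem \cite[Theorem 9.9]{Kechris}. Thus $\Phi^{-1}\colon P\to Z$ is a continuous bijective homomorphism of Polish groups, and so it is a homeomorphism.

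Consequently the closure of $\langle S^k\rangle$ is a profinite group. Its orbits are the finitely many minimal components of $S^k$. Hence $S$ is equicontinuous and $Y$ is totally disconnected, so $(Y,S)$ is an odometer. By Theorem~\ref{thm:toep}, its scale is equivalent to that of $Z$.
\end{proof}

\section{The stabilized automorphism group of a totally minimal system}\label{sec:total}

\subsection{Realization of countable groups}

In this subsection, $G$ is a countable group with identity $e$, and $t\in G$ is as in Theorem~\ref{thm:real}(ii). We first construct an action of $G$ in which $t$ is totally minimal. We then remove all homoclinic pairs, and finally create exactly one orbit of them.

\begin{proposition}\label{prop:action}
There is a free action of $G$ on a Cantor set in which $t$ is totally minimal and weakly mixing.
\end{proposition}

The freeness and minimality assertions are a special case of a theorem of Bernshteyn and Frisch \cite{BF}. We give a short proof in our setting, following the method of \cite{GTWZ,FSZ}.

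For a finite alphabet $A$, let $G$ act on $A^G$ by $(gy)(g')=y(g'g)$. Let $K\subseteq G$ be finite and symmetric, with $e\in K$. Two sets $E_1,E_2\subseteq G$ are \emph{$K$-apart} if $KE_1\cap E_2=\emptyset$. A nonempty subshift $Y\subseteq A^G$ is \emph{$K$-irreducible} if, for all such sets and all $y_1,y_2\in Y$, some point of $Y$ agrees with $y_i$ on $E_i$ for $i=1,2$. By induction and compactness, the same then holds for any family of pairwise $K$-apart sets. We call $Y$ \emph{strongly irreducible} if it is $K$-irreducible for some $K$.

\begin{lemma}\label{lem:marker}
Let $Y$ be strongly irreducible, let $E\subseteq G$ be finite and nonempty, and let $n\geq1$. There is a strongly irreducible subshift $Y'\subseteq Y$ such that, for each $y\in Y'$, every pattern of $Y$ on $E$ equals $(t^{nk}y)|_E$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
Let $Y$ be $K$-irreducible. Since $t$ has infinite order, there is a pattern $w$ of $Y$ on a finite set $F$ that contains each pattern of $Y$ on $E$, placed on some translate $Et^{nk}\subseteq F$. Put $Q=F^{-1}KF$. Let $s$ be a positive power of $t^n$ that commutes with all elements of $Q$, and put
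\[
L=Q\cup\{s^i:|i|\leq|Q|\}.
\]
A \emph{net} is a set $M\subseteq G$ that is maximal subject to $m'\notin Lm$ for distinct $m,m'\in M$. Maximality means $LM=G$. The nets form a closed subset of $\{0,1\}^G$ that is invariant under right translations.

Every net $M$ meets $\langle s\rangle$. Otherwise each $s^i$ lies in $QM$, so $q_is^i\in M$ for some $q_i\in Q$. Two of $q_0,\dots,q_{|Q|}$ coincide, say $q_i=q_j=q$. Then $qs^i=s^{i-j}qs^j$ and $qs^j$ violate the separation condition.

Let $Y'$ be the set of $y\in Y$ for which there is a net $M$ with $(my)|_F=w$ for all $m\in M$. It is closed and invariant. It is nonempty because the sets $Fm$, $m\in M$, are pairwise $K$-apart. By the previous paragraph, it has the required property on patterns.

It remains to check strong irreducibility. Let $B$ be a finite symmetric set containing $L\cup K\cup F$, and let $E_1,E_2$ be $B^9$-apart. Take $y_1,y_2\in Y'$ with nets $M_1,M_2$, and put $M_i'=M_i\cap B^3E_i$. The set $M_1'\cup M_2'$ satisfies the separation condition, so it extends to a net $M$. Since $B^2E_i\subseteq LM_i'$, no added point $m$ lies in $B^2E_1\cup B^2E_2$. It follows that the sets $E_1\cup FM_1'$, $E_2\cup FM_2'$ and $Fm$, for the added points $m$, are pairwise $K$-apart. Gluing $y_1$, $y_2$ and copies of $w$ along them gives a point of $Y'$ that agrees with $y_i$ on $E_i$.
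\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
Exhaust $G$ by finite sets $e\in F_1\subseteq F_2\subseteq\cdots$, and let $Y_0$ be the one-point subshift. Given $Y_{j-1}$, the subshift
\[
\tilde Y_j=Y_{j-1}\times\{0,1\}^G\subseteq(\{0,1\}^j)^G
\]
is $K_j$-irreducible for some $K_j$. Choose $k_j$ so that $F_j$ and $F_jt^{k_j}$ are $K_j$-apart. Let $Y_j\subseteq\tilde Y_j$ be given by Lemma~\ref{lem:marker} with $E=F_j\cup F_jt^{k_j}$ and $n=j!$.

Let $X$ be the nonempty compact set of points of $(\{0,1\}^\N)^G$ whose first $j$ layers lie in $Y_j$ for every $j$. Each $t^{j!}$-orbit in $X$ displays, in its first $j$ layers, every pattern of $\tilde Y_j$ on $F_j\cup F_jt^{k_j}$. This has three consequences.

First, every $t^n$ is minimal. Second, any two nonempty cylinders $U,V\subseteq X$ defined on $F_j$ by the first $j$ layers satisfy $U\cap t^{-k_j}V\neq\emptyset$, so $t$ is weakly mixing. Third, if $g\in F_j\setminus\{e\}$, some point of $X$ has different symbols at $e$ and $g$ in its $j$th layer. The fixed set of $g$ is thus a proper closed subset, invariant under a power of $t$, and so it is empty. Finally, $X$ is infinite, minimal and totally disconnected, so it is a Cantor set.
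\end{proof}

We now recall a standard way of building extensions. Let $G$ act freely on a Cantor set $X$, with $t$ minimal, and let $(O_i)_{i\in I}$ be a countable family of open sets. The set $R$ of points whose $G$-orbit misses every boundary $\partial O_i$ is a dense $G_\delta$. The \emph{splitting of $X$ along $(O_i)$} is the closure $\tilde X$ of
\[
\bigl\{\bigl(x,(\mathbf 1_{O_i}(gx))_{i\in I,\,g\in G}\bigr):x\in R\bigr\}\subseteq X\times\{0,1\}^{I\times G}.
\]
The group $G$ acts freely on $\tilde X$ by its action on $X$ and the shift, and the projection to $X$ is equivariant. The $(i,g)$ coordinate of a point over $x$ equals $\mathbf 1_{O_i}(gx)$ whenever $gx\notin\partial O_i$. The one-point fibers have dense union, so every nonempty open subset of $\tilde X$ contains the preimage of a nonempty open subset of $X$. Hence minimality of each $t^n$ and weak mixing of $t$ pass from $X$ to $\tilde X$.

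The next lemma uses parity checks to repeat a local difference at distant times. The idea is related to the bilaterally deterministic codings of Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{lem:nohomoclinic}
The action in Proposition~\ref{prop:action} can be chosen so that no two distinct points are homoclinic for $t$.
\end{lemma}

\begin{proof}
Let $X$ be any action as in the proposition, and let $U$ be a nonempty proper clopen set. The \emph{name} of $x$ is the sequence $(\mathbf 1_U(t^kx))_{k\in\Z}$. By total minimality, the names form an infinite minimal subshift. So there are pairwise disjoint nonempty clopen sets $C_1,C_2,\ldots\subseteq X$ such that membership in $C_m$ depends only on the name on some interval $[-r_m,r_m]$. As $t^m$ is minimal, there is a finite set $J_m$ of multiples of $m$, all larger than $r_m+m$, with $\bigcup_{j\in J_m}t^{-j}C_m=X$. Define the open set
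\[
O_U=\bigcup_{m\geq1}\Bigl\{x\in C_m:\sum_{j\in J_m}\mathbf 1_U(t^{-j}x)\text{ is odd}\Bigr\}.
\]
Its boundary misses every $C_m$. Let $\tilde X$ be the splitting of $X$ along all the sets $O_U$.

We claim that homoclinic points $\tilde x,\tilde y\in\tilde X$ have the same image in $X$. Otherwise there is $U$ such that their images satisfy $x\in U$ and $y\notin U$. For all large $m$, the names of $x$ and $y$ agree outside $(-m,m)$. Pick $k\in J_m$ with $t^kx\in C_m$. Since $k-r_m>m$, also $t^ky\in C_m$. For $j\in J_m\setminus\{k\}$, the number $k-j$ is a nonzero multiple of $m$. So the sums
\[
\sum_{j\in J_m}\mathbf 1_U(t^{k-j}x)\qquad\text{and}\qquad\sum_{j\in J_m}\mathbf 1_U(t^{k-j}y)
\]
differ in exactly one term. Hence $t^k\tilde x$ and $t^k\tilde y$ differ in the coordinate $(U,e)$. This happens for arbitrarily large $k$, a contradiction.

Iterate the passage from $X$ to $\tilde X$ and take the inverse limit. It is a free Cantor action in which $t$ is totally minimal and weakly mixing. By the claim, two homoclinic points in it have the same image at every stage, so they are equal.
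\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real} and Corollary~\ref{cor:real}]
Clearly (iii) implies (i), and (i) implies (ii) with $t=T$.

Assume (ii), and let $X$ be given by Lemma~\ref{lem:nohomoclinic}. Fix $x_0\in X$ and a basis of clopen neighborhoods $V_1\supsetneq V_2\supsetneq\cdots$ of $x_0$. Let $\tilde X$ be the splitting of $X$ along the single set
\[
O=\bigcup_{j\geq1}(V_{2j}\setminus V_{2j+1}),
\]
whose boundary is $\{x_0\}$. By freeness, the fiber over $gx_0$ consists of two points, which differ only in the coordinate $g^{-1}$. These two points are homoclinic, since $t$ has infinite order. All other fibers are single points, and points in different fibers are not homoclinic. Thus $G$ permutes the homoclinic classes of cardinality two transitively. By (ii), $G\leq\SAut(\tilde X,t)$, and Lemma~\ref{lem:criterion} gives equality. This proves (iii).

For the corollary, the stabilized automorphism group of a subshift is countable by the Curtis--Hedlund--Lyndon theorem, so the theorem applies to it. If $t$ is central, then $\Aut(\tilde X,t)=G$. Conversely, $T$ is always central of infinite order in $\Aut(X,T)$.
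\end{proof}

Controlling automorphisms through the discontinuities of a coding is a familiar device; see \cite{GP} for Toeplitz subshifts. Here it also shows that every countable value of the invariant in Theorem~\ref{thm:toep} occurs.

\begin{corollary}\label{cor:range}
Let $Z$ be an odometer and let $\Gamma\leq Z$ be a countable subgroup containing $1$. Then $\Gamma=\Gamma_X$ for some almost one-to-one Cantor extension $X$ of $Z$.
\end{corollary}

\begin{proof}
Let $\Gamma$ act on $Z$ by translations, and let $X$ be the splitting along a set $O$ as above, with $x_0=0$. Then $\Gamma\subseteq\Gamma_X$. The points of $Z$ with two preimages form the set $\Gamma$, and this set is $\Gamma_X$-invariant. So $\Gamma_X=\Gamma$.
\end{proof}

\subsection{A symbolic example}

We now prove Theorem~\ref{thm:subshift}. The construction combines a two-point extension of an irrational rotation, as in Veech \cite{Veech}, with a skew product of $[T,T^{-1}]$ type.

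Fix an irrational $\alpha\in\T=\R/\Z$. Let $(\Sigma,\sigma)$ be the Sturmian subshift of angle $\alpha$, with its factor map $q\colon\Sigma\to\T$ onto the rotation by $\alpha$. The map $q$ is two-to-one over $\Z\alpha$ and one-to-one elsewhere, and its fibers are the homoclinic classes. The subshift is totally minimal, so Lemma~\ref{lem:criterion} gives $\SAut(\Sigma,\sigma)=\langle\sigma\rangle$. By \eqref{eq:finite}, the minimal subshift $\Sigma\times\Z/2\Z$, with the map $\sigma\times(+1)$, has stabilized automorphism group $\Z\wr\Sym(2)$. It has the eigenvalue $-1$. It remains to build a totally minimal subshift with the same group.

Partition $\T$ into three arcs $I_0,I_1,I_2$ whose three endpoints lie in distinct orbits of the rotation, none of them in $\Z\alpha$. Take $I_1$ so short that $I_1$, $I_1+\alpha$ and $I_1+2\alpha$ have disjoint closures. Let $\Omega\subseteq\{0,1,2\}^\Z$ be the closure of the set of itineraries. It is a totally minimal subshift with a factor map $p\colon\Omega\to\T$. The map $p$ is two-to-one over the orbits of the endpoints and one-to-one elsewhere. The two points over the common endpoint of $I_i$ and $I_j$ differ only in the coordinate $0$, where they read $i$ and $j$. For both $p$ and $q$, the two points of a double fiber are the limits of the nearby fibers from the left and from the right.

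Let $f(\omega)=1$ if $\omega_0=1$, and $f(\omega)=0$ otherwise. Let $\chi(\omega)=-1$ if $\omega_0=2$, and $\chi(\omega)=1$ otherwise. On $\Omega\times\{\pm1\}\times\Sigma\times\Sigma$ define
\begin{align*}
b(\omega,\eps,y,z)&=\bigl(\sigma\omega,\ \chi(\omega)\eps,\ \sigma^{\eps f(\omega)}y,\ \sigma^{-\eps f(\omega)}z\bigr),\\
\tau(\omega,\eps,y,z)&=(\omega,-\eps,z,y),
\end{align*}
and let $\sigma_1$ and $\sigma_2$ shift $y$ and $z$ respectively. The homeomorphism $b$ commutes with $\sigma_1$, $\sigma_2$ and $\tau$, and $\tau\sigma_1\tau=\sigma_2$. The maps $a_1=b\sigma_1$, $a_2=b\sigma_2$ and $\tau$ preserve
\[
X=\{(\omega,\eps,y,z):q(y)+q(z)=p(\omega)\}.
\]
Let $G_0$ be the group that they generate on $X$, and let $T=a_1a_2$, which is central in $G_0$. If $a_1^ia_2^j\tau^k$ is the identity, then the coordinates $\omega$, $\eps$ and $y$ show in turn that $i+j=0$, that $k$ is even, and that $i=0$. So $G_0\cong\Z\wr\Sym(2)$.

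\begin{lemma}
The system $(X,T)$ is conjugate to a subshift.
\end{lemma}

\begin{proof}
The map $T$ shifts $\omega$ by $2$, $y$ by $1+\delta$ and $z$ by $1-\delta$, where $\delta=\eps f(\omega)+\chi(\omega)\eps f(\sigma\omega)$. Occurrences of the symbol $1$ in $\omega$ are at least $3$ apart. So $\delta\in\{-1,0,1\}$, and $\delta=0$ at least once in any three consecutive steps. Along a $T$-orbit, the accumulated shifts of $y$ and of $z$ therefore increase from $-\infty$ to $+\infty$ in steps of size at most $2$. They depend only on $(\omega,\eps)$. Hence the values of $(\omega_0,\omega_1,\eps,y_0,y_1,z_0,z_1)$ along the orbit determine the point.
\end{proof}

Let $\hat X=\Omega\times\Xi$, where $\Xi=\{\pm1\}\times\T$, and define $\kappa\colon X\to\hat X$ by $\kappa(\omega,\eps,y,z)=(\omega,\eps,q(y))$. The action of $G_0$ descends to $\hat X$. Consider the isometries of $\Xi$
\[
\theta_0=\mathrm{id},\qquad\theta_1(\eps,u)=(\eps,u+\eps\alpha),\qquad\theta_2(\eps,u)=(-\eps,u),\qquad R_s(\eps,u)=(\eps,u+s).
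\]
On $\hat X$ we have $T(\omega,\xi)=(\sigma^2\omega,R_\alpha\theta_{\omega_1}\theta_{\omega_0}\xi)$.

\begin{lemma}\label{lem:hat}
The system $(\hat X,T)$ is totally minimal, and no two distinct points in it are homoclinic.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be the two points over an endpoint, with $\omega_0=i$ and $\omega'_0=j$. Since $T$ acts on fibers by isometries, we have the following.
\begin{quote}
$(*)$ The points $(\omega,\xi)$ and $(\omega',\xi')$ are backward asymptotic if and only if $\xi=\xi'$. They are forward asymptotic if and only if $\theta_i\xi=\theta_j\xi'$.
\end{quote}
For $i\neq j$, the maps $\theta_i$ and $\theta_j$ agree nowhere, so such points are never homoclinic. Now take any homoclinic pair in $\hat X$. Its $\Omega$-coordinates lie in one fiber of $p$. If they differ, a power of $a_1$ moves the pair to the case just excluded. If they agree, the distance between the $\Xi$-coordinates is constant in time, so the two points are equal.

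The maps $R_s$, acting on the second factor, and $\tau$ commute with $T$. They generate a group that is transitive on each fiber of $\hat X\to\Omega$. Let $M$ be a minimal set of $T^n$. It projects onto $\Omega$, so its images under this group partition $\hat X$ into minimal sets of $T^n$. Asymptotic points lie in the same member of this partition. By $(*)$ with $j=0$, if $(\omega',\xi)\in M$, then $(\omega,\xi)\in M$, and hence $(\omega',\theta_i\xi)\in M$.

Taking $i=1$, we find that $M$ meets $R_\alpha M$. So $M$ is invariant under $R_\alpha$, and hence under every $R_s$. Taking $i=2$, we find that $M$ contains points with both signs $\eps$ over one point of $\Omega$, and so it contains that whole fiber. Every minimal set of $T^n$ meets this fiber, so $M=\hat X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
For a point $(\omega,\eps,y,z)\in X$, write $u=q(y)$ and $v=q(z)$. Its $\kappa$-fiber has $1$, $2$ or $4$ elements according as none, one or both of $u,v$ lie in $\Z\alpha$.

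The one-point fibers have dense union. Indeed, since no endpoint lies in $\Z\alpha$, at most two of the fibers $q^{-1}(u)$, $q^{-1}(v)$ and $p^{-1}(u+v)$ are double. To approximate the given point, it is enough to perturb $(u,v)$ so that each of the corresponding numbers moves to a prescribed side. Any two of the linear forms $u$, $v$, $u+v$ are independent, so such perturbations fill an open sector, in which we can keep $u$ and $v$ outside $\Z\alpha$.

A nonempty closed $T^n$-invariant subset of $X$ projects onto $\hat X$ by Lemma~\ref{lem:hat}. It therefore contains all one-point fibers and equals $X$. So $(X,T)$ is totally minimal.

Two points in one $\kappa$-fiber have the same $(\omega,\eps)$, and their coordinates $y$ and $z$ differ in only finitely many places. The accumulated shifts tend to $\pm\infty$, so these points are homoclinic. By Lemma~\ref{lem:hat}, the homoclinic classes of $X$ are exactly the $\kappa$-fibers.

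The classes of cardinality $4$ correspond to the triples $(\eps,u,v)$ with $u,v\in\Z\alpha$, since $u+v$ then determines $\omega$. The group $G_0$ permutes them transitively: a power of $a_1$ makes $u+v=0$, a power of $a_1a_2^{-1}=\sigma_1\sigma_2^{-1}$ then makes $u=v=0$, and $\tau$ changes the sign $\eps$. By Lemma~\ref{lem:criterion}, $\SAut(X,T)=G_0\cong\Z\wr\Sym(2)$.
\end{proof}

\subsection{Limitations}

In \cite[Theorem 1.2]{EJ}, the hypothesis on eigenvalues is dropped when, for both systems, the union of the groups $\Aut(X,T^n)$ over the minimal powers $T^n$ is abelian or virtually $\Z$. Theorem~\ref{thm:subshift} shows that this cannot be relaxed to virtually abelian of rank at most two.

We leave two questions open, both about subshifts. First, the systems in Corollary~\ref{cor:range} need not be symbolic. Theorem~\ref{thm:toep} decides when two Toeplitz subshifts have isomorphic stabilized automorphism groups, but we do not determine which groups $\Gamma_X$ arise from Toeplitz subshifts; this question was raised in \cite{DDMP17}. Second, we do not know whether every minimal subshift shares its stabilized automorphism group with a totally minimal subshift. Corollary~\ref{cor:real} provides a Cantor system in every case, while Theorem~\ref{thm:subshift} provides a subshift for one group.

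\begin{thebibliography}{99}

\bibitem{BEM} J. Belk, L. Elliott and F. Matucci, \emph{A short proof of Rubin's theorem}, arXiv:2203.05930.

\bibitem{BF} A. Bernshteyn and J. Frisch, \emph{Flows with minimal subdynamics}, arXiv:2509.03139.

\bibitem{CM} M. I. Cortez and K. Medynets, \emph{Orbit equivalence rigidity of equicontinuous systems}, J. Lond. Math. Soc. (2) \textbf{94} (2016), 545--556.

\bibitem{CP} M. I. Cortez and S. Petite, \emph{On the centralizers of minimal aperiodic actions on the Cantor set}, arXiv:1807.04654.

\bibitem{CU} M. I. Cortez and V. Urria, \emph{Stabilized automorphism groups and full groups of odometers}, arXiv:2508.20005.

\bibitem{CK} V. Cyr and B. Kra, \emph{The automorphism group of a shift of linear growth: beyond transitivity}, Forum Math. Sigma \textbf{3} (2015), e5.

\bibitem{DDMP16} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 64--95.

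\bibitem{DDMP17} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of Toeplitz subshifts}, Discrete Anal. (2017), arXiv:1701.00999.

\bibitem{Down} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. \textbf{385} (2005), 7--37.

\bibitem{EJ} B. Espinoza and J. N. Jones-Baro, \emph{Eigenvalues and the stabilized automorphism group}, arXiv:2403.04360.

\bibitem{FSZ} J. Frisch, B. Seward and A. Zucker, \emph{Minimal subdynamics and minimal flows without characteristic measures}, arXiv:2203.04875.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Full groups of Cantor minimal systems}, Israel J. Math. \textbf{111} (1999), 285--320.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651.

\bibitem{GP} J. G\'omez and S. Petite, \emph{On the centralizer and normalizer groups of odometers and Toeplitz subshifts}, arXiv:2610.06488.

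\bibitem{HKS} Y. Hartman, B. Kra and S. Schmieding, \emph{The stabilized automorphism group of a subshift}, Int. Math. Res. Not. (2022), arXiv:2001.09530.

\bibitem{Hedlund} G. A. Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory \textbf{3} (1969), 320--375.

\bibitem{JB} J. N. Jones-Baro, \emph{The stabilized automorphism group of odometers and of Toeplitz subshifts}, arXiv:2211.07760.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Matui} H. Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. \textbf{705} (2015), 35--84.

\bibitem{Neumann} P. M. Neumann, \emph{On the structure of standard wreath products of groups}, Math. Z. \textbf{84} (1964), 343--373.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Every transformation is bilaterally deterministic}, Israel J. Math. \textbf{21} (1975), 154--158.

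\bibitem{Rubin} M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

\bibitem{Sch} S. Schmieding, \emph{Local $\mathcal P$ entropy and stabilized automorphism groups of subshifts}, arXiv:2007.02183.

\bibitem{Veech} W. A. Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. \textbf{140} (1969), 1--33.

\bibitem{Zucker} A. Zucker, \emph{Minimal flows with arbitrary centralizer}, arXiv:1909.08394.

\end{thebibliography}

\end{document}
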